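\documentclass[12pt]{article}
\usepackage{amsmath}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large{\bf Cold- and Hot-Sector Generations from Rishon Charges}}

\vspace{30pt}
{\bf Abstract}
\end{center}

\begin{quote}
The numbers of light (``cold-sector'') and heavy (``hot-sector'') generations are derived in a supersymmetric rishon model whose weak $SU(2)$ is the Seiberg dual of hypercolor. If all constituent charges are smaller than $1/2$ in magnitude, the number of cold generations is a multiple of {\bf 3}. If they are at most $1/3$, the constituents must be the rishons $T$ and $V$ and one colorless partner, and a hot sector is unavoidable. With one pair of Higgs doublets, the possible numbers of complete, vector-like hot generations are exactly ${\bf 3j+1}$, $j=0,1,\dots$. A renormalizable superpotential gives a vacuum whose massless fields are just those of the minimal supersymmetric standard model. The hot neutrinos become heavy without a left-handed Majorana mass. Charged-fermion masses are not explained.
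\end{quote}

\section{Introduction}

Why are there 3 light generations, and must heavier ones accompany them? We show that in a rishon model with known dynamics both questions are answered by the smallness of the constituent charges.

Following Maki, Koike \cite{Koike} called the light generations the cold sector and the possible heavy ones the hot sector. He attached a new group $SU_3(R)$ to the rishons of Harari and Shupe \cite{HS}, and read off 3 cold and $3+1$ hot generations from the three-rishon configurations. The number 3 enters there through the choice of this group. No dynamics is given which makes some configurations light and others heavy. The dynamical rishon model of Harari and Seiberg \cite{HSe} likewise assumes its light spectrum and its composite weak bosons, as does the generation counting of Ref.~\cite{BS}.

Later composite models have gone further in two directions. In Dobrescu's $SU(15)$ model \cite{Dob} anomaly cancellation gives 3 generations. However, the preons already carry the quantum numbers of a whole generation, the weak bosons are elementary, and the pattern of confinement is conjectured. In supersymmetric models the dynamics is known \cite{SUSYcomp}, and even the weak bosons can be composite. The closest to ours is the model of Cs\'aki, Shirman and Terning \cite{CST}, in which $SU(2)_L$ is a Seiberg dual gauge group. It takes the 3 generations as input and needs elementary spectator fields. Dual descriptions of color have also been studied, and a conjectured non-supersymmetric one bounds the number of generations between 3 and 6 \cite{dual}.

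We take the dynamical framework of Ref.~\cite{CST} and add the rishon postulate that no elementary field has a charge larger than $1/3$ in magnitude. The resulting models can be classified completely. The classification fixes the rishons, the hypercolor group, and the numbers of cold and hot generations modulo 3. Part of the counting is that of the 3-3-1 models \cite{331,FLT}, as explained in the last section.

\section{Dynamical model of generations}

We use ${\cal N}=1$ supersymmetry, and all matter fields are left-handed chiral superfields. The elementary gauge group is
\begin{equation}
SU(N)_H\times SU(N)_{H'}\times SU(3)_C\times U(1)_X .
\label{group}
\end{equation}
There is no elementary weak $SU(2)$, and $X$ is the electric charge of the elementary fields. Color and $X$ are weakly coupled at the hypercolor scale $\Lambda$.

The first hypercolor acts on $F$ constituents $R^i$ in the fundamental representation and on $F$ constituents $\bar R_j$ in the antifundamental one. The two numbers are equal because the $SU(N)_H^3$ anomaly must cancel. For the moment color acts on the indices $i$ and $j$ in arbitrary representations, and the charges $x_i$ and $\bar x_j$ are arbitrary real numbers. Cancellation of the $SU(N)_H^2\,U(1)_X$ anomaly requires
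\begin{equation}
\sum_{i=1}^F x_i=-\sum_{j=1}^F \bar x_j\equiv 2\sigma .
\label{sigma}
\end{equation}
By exchanging the names $R$ and $\bar R$ we may take $\sigma\ge0$.

Our only strong-coupling input is Seiberg duality \cite{Seiberg}, a standard result of supersymmetric field theory, although not a mathematical theorem. For $F=N+2>6$ it states that the theory is described below $\Lambda$ by an infrared-free $SU(2)$ gauge theory. Its matter fields are $2F$ doublets $\phi_i$, $\bar\phi^j$ and the singlet mesons $M^i_j\sim R^i\bar R_j$, with superpotential
\begin{equation}
W=y\,{\rm tr}\,(MJ),\qquad J^j_i=\bar\phi^j\phi_i .
\label{Wmag}
\end{equation}
The doublets are conjugate to the constituents under $SU(F)\times SU(F)$. The baryons are identified as
\begin{equation}
R^{i_1}\cdots R^{i_N}\ \sim\ \epsilon^{i_1\cdots i_Nkl}\,\phi_k\phi_l ,
\label{baryon}
\end{equation}
and similarly for $\bar R$ and $\bar\phi$.

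We take $F=N+2$ and identify this $SU(2)$ with $SU(2)_L$. By Eq.~(\ref{baryon}) the product $\phi_k\phi_l$ has charge $2\sigma-x_k-x_l$ for every $k\ne l$. Hence
\begin{equation}
X(\phi_i)=\sigma-x_i,\qquad X(\bar\phi^j)=-\sigma-\bar x_j ,
\label{shift}
\end{equation}
and each doublet has the color conjugate to that of its constituent.

Let $q=(3,2)_{1/6}$ and $\ell=(1,2)_{-1/2}$ be the quark and lepton doublets, with conjugates $\bar q$ and $\bar\ell$. We require all doublets to be of these ordinary types, with $n\ge1$ chiral generations:
\begin{equation}
\phi\oplus\bar\phi=(n+a)\,q+a\,\bar q+(n+b)\,\ell+b\,\bar\ell .
\label{spectrum}
\end{equation}
The numbers $a,b\ge0$ of vector-like pairs are left free. A pair of Higgs doublets counts as one pair $\ell+\bar\ell$.

The second hypercolor acts on a mirror set $R'_i$, $\bar R'^j$ with conjugate colors and opposite charges. This cancels all anomalies involving only color, $X$ and gravity, so no spectators are needed. Its dual group is $SU(2)_R$, its mesons $M'$ are conjugate to $M$, and its chiral doublets are $n$ copies of $q^c=(\bar3,2)_{-1/6}$ and $\ell^c=(1,2)_{1/2}$. The low-energy theory is therefore a left-right model with $n$ complete chiral generations. In it $X=(B-L)/2$, and the electric charge is $T_{3L}+T_{3R}+X$.

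\section{Structure of cold- and hot-sector generations}

\subsection{\it Number of cold generations}

Suppose first only that $|x_i|,|\bar x_j|<1/2$. Since $\sigma\geq 0$, Eq.~(\ref{shift}) gives $X(\phi_i)>-1/2$ and $X(\bar\phi^j)<1/2$. Thus every $\ell$ lies in $\bar\phi$ and every $\bar\ell$ lies in $\phi$. Let $\phi$ and $\bar\phi$ contain $\alpha$ and $\beta$ colored multiplets, respectively. Counting the doublets in each gives
\begin{equation}
F=b+3\alpha=(n+b)+3\beta ,
\label{count}
\end{equation}
so that $n=3(\alpha-\beta)$. We have obtained the first result.

\medskip
\noindent{\bf (I)} {\it If all constituent charges are smaller than $1/2$ in magnitude, the number $n$ of cold generations is a multiple of 3.}
\medskip

The bound $1/2$ is sharp. For any $n\geq1$ take
\[
\phi=n(q+\ell)+2(\ell+\bar\ell),\qquad \bar\phi=(2n+2)(\ell+\bar\ell),
\]
with constituent charges opposite to those of the doublets. Then Eqs.~(\ref{sigma}) and (\ref{shift}) hold with $\sigma=0$, and the largest charge is $1/2$.

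In the supersymmetric theory of the cold sector alone, color is asymptotically free at one loop only if $9-2n>0$. If this is also required, (I) leaves just $n=3$.

\subsection{\it Rishons and the hot sector}

Now impose the rishon bound $|x_i|,|\bar x_j|\le1/3$. There is at least one $\ell$, and it lies in $\bar\phi$. By Eq.~(\ref{shift}) this needs $-\sigma-1/3\le-1/2$, that is, $\sigma\ge1/6$.

Suppose that $\sigma>1/6$. Then $X(\phi_i)>-1/6$ and $X(\bar\phi^j)<1/6$, so every $q$ lies in $\phi$ and every $\bar q$ in $\bar\phi$. This means $\alpha=n+a$ and $\beta=a$. Equation~(\ref{count}) becomes $n=3n$, which is impossible. Therefore
\begin{equation}
\sigma=1/6 .
\end{equation}
Inverting Eq.~(\ref{shift}), we find that only the following constituents can occur:
\begin{center}
\begin{tabular}{c|ccc|c|c}
 & $SU(N)_H$ & $SU(3)_C$ & $X$ & number & dual doublet\\ \hline
$T$ & $N$ & $3$ & $1/3$ & $t$ & $\bar q$\\
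$V$ & $N$ & $\bar3$ & $0$ & $v$ & $q$\\
$S$ & $N$ & $1$ & $-1/3$ & $s$ & $\bar\ell$\\ \hline
$\bar T$ & $\bar N$ & $\bar 3$ & $-1/3$ & $\bar t$ & $q$\\
$\bar V$ & $\bar N$ & $3$ & $0$ & $\bar v$ & $\bar q$\\
$\bar S$ & $\bar N$ & $1$ & $1/3$ & $\bar s$ & $\ell$
\end{tabular}
\end{center}
Here $T$ and $V$ have exactly the colors and charges of the Harari--Seiberg rishons. The colorless rishon $S$ is additional. Since $\bar s\geq n>0$, the bound $1/3$ cannot be lowered.

Equation~(\ref{sigma}) with $\sigma=1/6$ reads
\begin{equation}
s=3t-1,\qquad \bar s=3\bar t-1 .
\label{st}
\end{equation}
The last column of the table gives
\begin{equation}
a=t+\bar v,\qquad b=s,\qquad n=\bar s-s=3k,\qquad k\equiv\bar t-t .
\label{ab}
\end{equation}
The equality $3t+3v+s=3\bar t+3\bar v+\bar s$ then becomes
\begin{equation}
v=\bar v+2k .
\label{vv}
\end{equation}
The net number of quark doublets, $v+\bar t-t-\bar v$, is also $3k$, as required. Because $s\ge0$, Eq.~(\ref{st}) forces $t\ge1$. Moreover $b=3t-1$ and $a\ge t$.

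Conversely, choose any integers $k\ge1$, $t\ge1$ and $\bar v\ge0$, and define the other multiplicities by Eqs.~(\ref{st})--(\ref{vv}). The numbers of fundamentals and antifundamentals are both $F=2n+3a+b\ge11$. Equation~(\ref{sigma}) holds with $\sigma=1/6$, so for $N=F-2$ the duality gives the doublets (\ref{spectrum}). The classification is thus complete.

\medskip
\noindent{\bf (II)} {\it The spectrum (\ref{spectrum}) arises from constituents with charges at most $1/3$ in magnitude if and only if}
\begin{equation}
n\equiv0 \pmod 3,\qquad b\equiv2 \pmod 3,\qquad 3a\ge b+1 .
\label{iff}
\end{equation}
{\it The constituents are then unique, up to the exchange $R\leftrightarrow\bar R$, and $N=2n+3a+b-2$.}
\medskip

In particular $a\ge1$ and $b\ge2$. The cold generations are always accompanied by the doublets of at least one vector-like generation and one Higgs pair.

Let the vector-like doublets form $h$ complete hot generations and one Higgs pair, so that $a=h$ and $b=h+1$. Then Eq.~(\ref{iff}) is equivalent to
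\begin{equation}
n=3k,\qquad h=3j+1\qquad (k\ge1,\ j\ge0),
\label{main}
\end{equation}
and $N=2n+4h-1$. For 3 cold generations the possible structures are as follows:
\begin{center}
\begin{tabular}{c|c|c|c|c}
cold & hot & hypercolor & $(t,v,s)$ & $(\bar t,\bar v,\bar s)$\\ \hline
3 & $1$ & $SU(9)$ & $(1,2,2)$ & $(2,0,5)$\\
3 & $3+1$ & $SU(21)$ & $(2,4,5)$ & $(3,2,8)$\\
3 & $3j+1$ & $SU(12j+9)$ & $(j+1,2j+2,3j+2)$ & $(j+2,2j,3j+5)$
\end{tabular}
\end{center}
The second line has the generation numbers proposed in Ref.~\cite{Koike}. They arise here without any generation group. Hot sectors of 0, 2 or 3 generations are excluded.

\subsection{\it A sum rule independent of supersymmetry}

Part of this structure follows from anomaly matching \cite{tHooft} alone. Consider any hypercolor sector whose fermions have $X=0,\pm1/3$, with $X$ conserved and unbroken. The polynomial
\begin{equation}
f(X)=\tfrac12\,(9X^3-X)
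\end{equation}
vanishes on all these fermions. Matching the $U(1)_X^3$ and mixed gravitational anomalies therefore requires ${\rm Tr}\,f(X)=0$ for the massless composite fermions.

The doublets of one generation contribute
\[
6f(\tfrac16)+2f(-\tfrac12)=-\tfrac38-\tfrac58=-1,
\]
and vector-like pairs contribute nothing. Suppose that, apart from the doublets (\ref{spectrum}), the massless composites have charges $0$, $\pm1/3$, $\pm2/3$ or $\pm1$, and that those of charge $\pm2/3$ are color triplets or antitriplets. Let $u$ be the number of multiplets of charge $2/3$ minus the number of charge $-2/3$. Let $e$ be the corresponding net number of states of charge $1$. Since $f(2/3)=1$ and $f(1)=4$, we obtain the following.

\medskip
\noindent{\bf (III)} {\it Whatever the hypercolor group and its dynamics, such a sector satisfies}
\begin{equation}
n=3u+4e .
\label{sumrule}
\end{equation}

If the weak singlets are two-rishon states, then $e=0$ and again $n$ is a multiple of 3. There are then also $n/3$ net left-handed singlets of charge $+2/3$. They do not fit into cold generations and must become vector-like quarks.

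As a check, the 121 mesons of the $SU(9)$ model have the following colors and charges:
\begin{align*}
T\bar T&:\ 2\,(8+1)_0, & V\bar T&:\ 4\,(\bar6+3)_{-1/3}, & S\bar T&:\ 4\,(\bar3)_{-2/3},\\
T\bar S&:\ 5\,(3)_{2/3}, & V\bar S&:\ 10\,(\bar3)_{1/3}, & S\bar S&:\ 10\,(1)_0 .
\end{align*}
Thus $u=5-4=1$ and $e=0$, in agreement with $n=3$.

\section{Masses in hot-sector generations}

It remains to show that the hot generations and the mesons can all become heavy while the cold generations stay light. We do this for every model in Eq.~(\ref{main}).

Single out one rishon $S^0$, and $n+1$ rishons $\bar S_r$ with $r=0,\dots,n$. We name their dual doublets and mesons as follows:
\begin{center}
\begin{tabular}{c|cccc}
 & $S^0$ & $\bar S_0$ & $\bar S_r$ $(r\ge1)$ & $S^0\bar S_r$\\ \hline
first sector & $H_u$ & $H_d$ & $\ell_r$ & $P_r$\\
mirror sector & $\bar\chi$ & $\chi$ & $\ell^c_r$ & $P'_r$
\end{tabular}
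\end{center}
Add heavy fields $\Omega$ and $\bar\Omega$ in the $(\bar N,\bar N)$ and $(N,N)$ of the two hypercolors, and singlets $Z_r$. All of them are colorless and neutral, so the rishon postulate is kept. Each hypercolor now has $2N+2<3N$ flavors and is still asymptotically free. We take the renormalizable superpotential
\begin{align}
W_{\rm tree}={}&\lambda\,\Omega R^iR'_i+\lambda\,\bar\Omega\bar R_j\bar R'^j-m_\Omega\,\Omega\bar\Omega\nonumber\\
&+\sum_{r=0}^n\left(\lambda' Z_rS^0\bar S_r-\tfrac12m_0Z_r^2\right)+\mbox{rishon mass terms},
\label{Wtree}
\end{align}
with $m_\Omega,m_0\gg\Lambda$. Eliminating $\Omega$ and $\bar\Omega$ gives a term proportional to ${\rm tr}\,(MM')$. Eliminating $Z_r$ gives $\sum_rP_r^2$. The rishon masses give terms linear in the mesons, and we choose them so that, up to a constant, the low-energy superpotential is
\begin{align}
W={}&y\,{\rm tr}\,(MJ)+y\,{\rm tr}\,(M'J')+\mu\,{\rm tr}\,[(M-m)(M'-m')]\nonumber\\
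&+\tfrac12\kappa\sum_{r=0}^nP_r^2-yw^2P'_0 .
\label{Wlow}
\end{align}
The mass parameters are nonzero and small compared with $\Lambda$.

The matrix $m$ is neutral and color invariant. It pairs each $T$ with one $\bar T$, each $\bar V$ with one $V$, and the $h$ remaining $S$ with the $h$ remaining $\bar S$. Its rank is $3(t+\bar v)+h=4h$, and it has no entries involving $S^0$ or the selected $\bar S_r$. The matrix $m'$ has the same pattern with independent entries.

Consider the configuration
\begin{equation}
M=m,\qquad M'=m',\qquad \bar\chi=\binom{w}{0},\qquad \chi=\binom{0}{w},
\label{vac}
\end{equation}
with all other fields zero and the sign convention $\chi\bar\chi=w^2$. We check the vacuum equations in turn.
\begin{itemize}
\item The $F$-terms of $M$ vanish because $J=0$, $M'=m'$ and $P_r=0$.
\item The only nonzero entry of $J'$ is $\chi\bar\chi$. It cancels the last term of Eq.~(\ref{Wlow}) in the $F$-term of $P'_0$, so the $F$-terms of $M'$ vanish.
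\item The $F$-terms of the doublets vanish because $m'$ has no entries involving $\chi$ or $\bar\chi$.
\item The $D$-terms vanish because $\chi$ and $\bar\chi$ have equal magnitudes and opposite $T_{3R}$ and $X$.
\end{itemize}
Thus Eq.~(\ref{vac}) is a supersymmetric vacuum. It leaves $SU(3)_C\times SU(2)_L\times U(1)_Y$ unbroken, with $Y=T_{3R}+X$.

With $\delta M=M-m$ and $\delta M'=M'-m'$, the terms quadratic in the fluctuations are
\begin{align}
W_2={}&y\,{\rm tr}\,(mJ)+y\,{\rm tr}\,(m'J')+\mu\,{\rm tr}\,(\delta M\,\delta M')\nonumber\\
&+y\,{\rm tr}\,(\delta M'J'_1)+\tfrac12\kappa\sum_rP_r^2 ,
\label{W2}
\end{align}
where $J'_1$ is the part of $J'$ linear in the fluctuations. Every component of $\delta M$ other than the $P_r$ appears only in the term with $\mu$. Its equation sets the conjugate component of $\delta M'$ to zero. The equation for that component in turn gives $\delta M=-yJ'_1/\mu$. These pairs, which include all exotic colored mesons, therefore add no massless mode.

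The first two terms of Eq.~(\ref{W2}) give masses to all left and right doublets of the $h$ hot generations. What remains is
\begin{equation}
\sum_{r=0}^n\left(\tfrac12\kappa P_r^2+\mu P_rP'_r+yw\,P'_r\nu^c_r\right).
\label{block}
\end{equation}
For $r\ge1$, $\nu^c_r$ is the neutral component of $\ell^c_r$, up to a sign. The field $\nu^c_0$ is the sum of the neutral fluctuations of $\chi$ and $\bar\chi$. The mass matrix of each triple $(P_r,P'_r,\nu^c_r)$ is
\begin{equation}
\begin{pmatrix}\kappa&\mu&0\\ \mu&0&yw\\ 0&yw&0\end{pmatrix},
\qquad \det=-\kappa y^2w^2\ne0 .
\end{equation}
The other three components of $\chi$ and $\bar\chi$ are absorbed by the massive vector multiplets.

The dual gauge interactions do not change this conclusion. The group $SU(2)_L$ keeps $2n+1\ge7$ massless flavors and stays weakly coupled. Instantons of the broken $SU(2)_R$ generate a superpotential proportional to an $(F-1)\times(F-1)$ minor of $M'$ \cite{Seiberg}. This vanishes at the point (\ref{vac}) to order $F-1-4h=2n\ge6$, so it affects neither the vacuum nor the mass matrix. We arrive at the last result.

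\medskip
\noindent{\bf (IV)} {\it Each model in Eq.~(\ref{main}) has a supersymmetric vacuum with the standard gauge group, whose only massless matter fields are $n$ generations $(q,u^c,d^c,\ell,e^c)$ and the pair $H_u$, $H_d$.}
\medskip

For $n=3$ this is the field content of the minimal supersymmetric standard model. All its quarks, leptons, Higgs fields and $SU(2)_L$ gauge bosons are composite.

\subsection{\it Heavy neutrinos in the hot sector}

The invisible width of the $Z$ boson requires the hot neutrinos to be heavier than $M_Z/2$. In Ref.~\cite{Koike} this was arranged by a left-handed Majorana mass of about 100 GeV, which breaks $SU(2)_L$. Here each hot lepton doublet has the gauge-invariant Dirac mass
\begin{equation}
W\supset m_{\rm hot}\,\ell_{\rm hot}\bar\ell_{\rm hot},
\end{equation}
where $m_{\rm hot}$ is $y$ times the corresponding entry of $m$. The right-handed hot neutrinos get their masses from $m'$ in the same way. These masses are independent of electroweak breaking and can take any value below $\Lambda$. The hot sector therefore decouples, and the exclusion of a sequential fourth generation by Higgs data \cite{fourth} does not apply to it.

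\subsection{\it See-saw mechanism in the cold sector}

For $r\ge1$ the superpotential (\ref{Wlow}) contains $yP_r\ell_rH_u$ in addition to Eq.~(\ref{block}). The equations for $\nu^c_r$, $P'_r$ and $P_r$ give, respectively,
\[
P'_r=0,\qquad \nu^c_r=-\frac{\mu P_r}{yw},\qquad P_r=-\frac{y\,\ell_rH_u}{\kappa}.
\]
Substituting these back, we find
\begin{equation}
W_\nu=-\frac{y^2}{2\kappa}\sum_{r=1}^n(\ell_rH_u)^2,\qquad
|m_\nu|=\left|\frac{y^2\langle H_u\rangle^2}{\kappa}\right| .
\end{equation}
This is the usual see-saw formula \cite{seesaw}, with the mesons $P_r$ as the heavy neutrinos. For $y\langle H_u\rangle=174$ GeV and $\kappa=6\times10^{14}$ GeV it gives $0.05$ eV. A symmetric matrix in place of $\kappa$ allows mass splittings.

\section{Discussion}

We have classified the models in which $SU(2)_L$ is the Seiberg dual of an $SU(N)$ hypercolor with fundamental constituents of charge at most $1/3$. They have $3k$ cold generations and a compulsory hot sector, which consists of $3j+1$ generations when it is made of complete generations and one Higgs pair is present. The agreement with Ref.~\cite{Koike} at $k=j=1$ concerns the numbers only. Our hot generations are vector-like, no frozen sector appears, and the quarks and leptons are not three-rishon states.

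The counting in Eq.~(\ref{count}) is the one which ties generations to colors in the 3-3-1 models \cite{331} and in their left-right extensions \cite{3331}. Indeed, the chiral part $\bar T+2V+3\bar S$ of our rishon content has, up to conjugation, the colors and charges of the weak triplets of Ref.~\cite{FLT}. In those models the weak bosons are elementary and the multiplets are postulated. Here the multiplets follow from the bound on the charges. The conditions on $a$ and $b$ come from the baryon relation (\ref{baryon}), and we know of no earlier counterpart to them.

The hot sector also controls the scale of compositeness, which is estimated by the Landau pole of $SU(2)_L$. Take $n=3$, superpartners at 1 TeV and $\alpha_2^{-1}(1\,{\rm TeV})\simeq30$. One-loop running gives
\begin{equation}
(4h+1)\ln\frac{\Lambda}{\rm TeV}\simeq60\pi+4h\ln\frac{m_{\rm hot}}{\rm TeV}.
\end{equation}
For $h=1$, even $m_{\rm hot}=1$ TeV gives $\Lambda\sim10^{19}$ GeV. For $h=3+1$, $m_{\rm hot}=10^{12}$ GeV gives $\Lambda\sim10^{16}$ GeV. These are rough estimates. Ref.~\cite{CST}, which mentions $SU(9)$ with 11 flavors as an example of faster running, obtains about $10^{15}$ GeV for that case by matching at a finite coupling.

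Several problems remain open. Color is not asymptotically free above $\Lambda$, so the model needs a completion not far above that scale. Supersymmetry breaking and electroweak breaking have not been treated.

The charged-fermion masses are also unexplained. For $n=3$, substituting $\delta M=-yJ'_1/\mu$ in Eq.~(\ref{Wlow}) gives Yukawa couplings of the universal see-saw type \cite{universal} to one up-type and two down-type quarks only. The other couplings are allowed by the gauge symmetry but involve hypercolor baryons. An example is $(\ell_rH_d)(\ell^c_{r'}\chi)\sim\bar R^N\bar R'^N$ for the charged leptons. Such operators are strongly suppressed unless the cutoff is close to $\Lambda$, and we have not shown that they can reproduce the observed masses and mixings.

\end{document}
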